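\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Cl}{C^\infty_{\log}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}

\title{Optimal smoothness of Kuranishi atlases\\ on Gromov-Witten moduli spaces}
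\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the gluing map for closed $J$-holomorphic curves of any genus is a $C^\infty$ function of the gluing parameters $\lambda_i$ and of $\lambda_i\log|\lambda_i|$. The first logarithmic coefficient is given by the Nijenhuis tensor. It follows that for every finite $r$ the Gromov-Witten moduli spaces have $C^r$ Kuranishi atlases on which the evaluation, stabilization, forgetful and clutching maps are $C^r$. One can take $r=\infty$ if either the clutching maps or the forgetful maps are left out. We show that in general no choice of smooth structures makes all four kinds of maps $C^\infty$.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper determines how smooth a Gromov-Witten Kuranishi atlas can be if it is to respect the natural maps between moduli spaces. McDuff and Wehrheim \cite{mw} construct a virtual fundamental class from a smooth atlas. The difficulty in providing one lies at the nodal curves. Near a node the domain has the form $xy=\lambda$, and one has to know how solutions depend on $\lambda$ at $\lambda=0$. Castellano \cite{cas} showed that in genus zero, after the substitution $\lambda=|z|^{p-1}z$ with $p>2$, the charts of McDuff \cite{notes} form a $C^1$ stratified smooth atlas. We find the form of the dependence on $\lambda$ to all orders and in every genus.

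\subsection{Statement of main results}
Let $(M^{2n},\omega)$ be a closed symplectic manifold with a tame almost complex structure $J$. Let $X_k=\Mb_{g,k}(A,J)$ be the space of stable maps of genus $g$ in class $A$ with $k$ marked points. We consider four kinds of \textbf{structure maps}:
\begin{itemize}
\item evaluation, $ev:X_k\to M^k$;
\item stabilization of the domain, $st:X_k\to\Mb_{g,k}$, when $2g+k\ge3$;
\item the forgetful maps $X_{k+1}\to X_k$;
\item the clutching maps, which join two marked points with the same image to form a node.
\end{itemize}
(If $A=0$ and $g\le1$, we take $k\ge3-2g$ and never forget the first $3-2g$ points.) A function of gluing parameters $\lambda_i$ and other coordinates $\tau$ is of class $\Cl$ if it is locally a $C^\infty$ function of $\lambda_i$, $\lambda_i\log|\lambda_i|$ and $\tau$. The corresponding manifolds and maps are defined in Section \ref{logmfd}.

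\begin{theorem}\label{main}
For all $g$ and $A$, the spaces $X_k$ have oriented weak $\Cl$ Kuranishi atlases $\mathcal K_k$ of dimension $(2n-6)(1-g)+2c_1(A)+2k$ such that the structure maps extend to $\Cl$ maps on the domains.
\end{theorem}

Here the source of a clutching map carries the charts obtained by restricting the obstruction data of its target; see Section \ref{structure}. Reparametrizing the gluing parameters converts Theorem \ref{main} into statements about ordinary differentiability.

\begin{theorem}\label{smooth}
The atlases $\mathcal K_k$ can be given differentiable structures of each of the following types, for all $k$ at once.
\begin{enumerate}[(i)]
\item For any $p>1$, the substitution $\lambda=|z|^{p-1}z$ makes the atlases and all structure maps of H\"older class $C^r$ for every real $r<p$.
\item The atlases are $C^\infty$, and so are the evaluation, stabilization and forgetful maps.
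\item The atlases are $C^\infty$, and so are the evaluation, stabilization and clutching maps.
\end{enumerate}
Here $\Mb_{g,k}$ has its standard smooth structure. In (i) it may instead be reparametrized by the same substitution.
\end{theorem}

Part (i) strengthens the atlas theorem of \cite{cas} from $C^1$ to any finite order, and extends it to all genera. One would like to take $r=p$ in (i), and to have (ii) and (iii) together. Both are impossible in general, even for regular curves. Let $X_k^*(A)\subset\Mb_{0,k}(A,J)$ be the set of maps with stable domain and surjective linearized operator. This is a topological manifold, and Theorem \ref{smooth} applies to it without obstruction spaces. Write $N_J(v,w)=[Jv,Jw]-J[Jv,w]-J[v,Jw]-[v,w]$.

\begin{theorem}\label{sharp}
Suppose that $u_+,u_-:S^2\to M$ are $J$-holomorphic with $u_+(0)=u_-(0)$, that the resulting nodal curve has surjective linearized operator, and that $N_J(u_+'(0),u_-'(0))\ne0$.
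\begin{enumerate}[(i)]
\item Some $X_k^*(A)$ has a $\Cl$ chart with the following property. For every $p\ge1$, after the substitution $\lambda=|z|^{p-1}z$, the map $ev$ is not $C^p$. If $p$ is an integer, it is not even $C^{p-1,1}$.
\item The topological manifolds $X_k^*(A)$, for all $k$ and $A$, admit no $C^\infty$ structures, standard on $X_3^*(0)=M$, for which all structure maps are smooth wherever they are defined.
\end{enumerate}
\end{theorem}

Part (ii) concerns arbitrary smooth structures, whether or not they come from reparametrizing $\lambda$. A clutching map is defined on a subset of a product, and we call it smooth if its composition with every smooth map into that subset is smooth. Example \ref{example} satisfies the hypothesis.

\begin{remark}
Fukaya-Oh-Ohta-Ono \cite{fooo} and Hofer-Wysocki-Zehnder \cite{hwz} obtain $C^\infty$ structures from exponential decay and a reparametrization that vanishes to infinite order. Theorem \ref{smooth}(iii) is a version of their results. For such reparametrizations the forgetful maps are not smooth \cite{gw,schmaltz}. The introduction of \cite{fooo} predicts that smoothness in $\lambda$ itself fails for nonintegrable $J$, which Theorem \ref{sharp}(i) confirms. For integrable $J$ the regular locus is a complex orbifold \cite{rrs}.

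The strongest earlier estimates that we know are Parker's \cite{parker}. He proves decay at every rate $|\lambda|^\delta$, $\delta<1$, with all logarithmic derivatives. This is the strength needed for Theorem \ref{smooth}(i), but it stops short of the first term $\lambda\log|\lambda|$ of the expansion. Pardon \cite{pardonlog} outlines a related theory of log smooth manifolds, a different notion from our $\Cl$. Swaminathan \cite{swam} proves smoothness relative to the space of domains. The global charts of \cite{ams,hs,hh} receive noncanonical smooth structures from smoothing theory. To our knowledge the full expansion, Theorem \ref{smooth}(ii) and Theorem \ref{sharp} are new.

We take the thickened moduli spaces from Pardon \cite{pardon}, and the idea of matching solutions along the boundary of a neck from \cite{rrs}. The form of the expansion is suggested by the Dulac map of a resonant saddle \cite{rou}. Melrose and Zhu \cite{mz} give expansions of a related kind for hyperbolic metrics on degenerating curves.\hfill$\Diamond$
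\end{remark}

Section \ref{background} contains the definitions, and Section \ref{reparam} treats reparametrization. Section \ref{charts} states the gluing theorem and deduces Theorems \ref{main} and \ref{smooth}. Section \ref{obstruction} proves Theorem \ref{sharp}. All the analysis is in Section \ref{gluing}, which does not use Kuranishi atlases.

\section{Background in Kuranishi atlases and $\Cl$ manifolds}\label{background}
\subsection{Kuranishi atlases}
We recall the definition from \cite{mw}. A \textbf{weak Kuranishi atlas} of dimension $d$ on a compact metrizable space $X$ starts from a finite open cover $\{F_i\}$, finite groups $\Gamma_i$, and finite dimensional representations $E_i$ of $\Gamma_i$. Put $F_I=\bigcap_{i\in I}F_i$, $\Gamma_I=\prod_{i\in I}\Gamma_i$ and $E_I=\prod_{i\in I}E_i$. For nonempty index sets with $F_I\neq\emptyset$, the atlas has the following further data.
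\begin{itemize}
\item A \textbf{domain} $U_I$, which is a $\Gamma_I$-manifold of dimension $d+\dim E_I$, an equivariant \textbf{section} $s_I:U_I\to E_I$, and a homeomorphism from $s_I^{-1}(0)/\Gamma_I$ to the \textbf{footprint} $F_I$.
\item For $I\subset I'$, an invariant submanifold $\widetilde U_{II'}\subset U_{I'}$ on which $\Gamma_{I'\setminus I}$ acts freely, and an equivariant \textbf{coordinate change} $\rho_{II'}:\widetilde U_{II'}\to U_I$. It intertwines the sections and the maps to $X$, and it induces a diffeomorphism from $\widetilde U_{II'}/\Gamma_{I'\setminus I}$ onto an open set with footprint $F_{I'}$.
\end{itemize}
The \textbf{index condition} requires $ds_{I'}$ to identify the normal bundle of $\widetilde U_{II'}$ with $E_{I'}/E_I$. The \textbf{weak cocycle condition} requires $\rho_{II''}=\rho_{II'}\rho_{I'I''}$ where both sides are defined. An \textbf{orientation} consists of orientations of the lines $\det TU_I\otimes\det E_I^*$, compatible with the group actions and coordinate changes.

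\subsection{$\Cl$ manifolds}\label{logmfd}
For $(\lambda,\tau)\in\C^K\times\R^l$ put $\mu_i=\lambda_i\log|\lambda_i|$, extended by zero, and $\iota(\lambda,\tau)=(\lambda,\mu,\tau)$.

\begin{definition}
A function on an open subset of $\C^K\times\R^l$ is $\Cl$ if it is locally $F\circ\iota$ with $F$ smooth. A map $(\lambda,\tau)\mapsto(\lambda',\tau')$ is $\Cl$ if $\tau'$ is $\Cl$ and, locally, each $\lambda_j'$ either vanishes identically or has the form
\begin{equation}\label{monomial}
\lambda_j'=G\prod_i\lambda_i^{n_i},
\end{equation}
with integers $n_i\ge0$ and a nowhere zero $\Cl$ function $G$. The map is \textbf{simple} if one can always take $\sum n_i\le1$.
\end{definition}

Formula \eqref{monomial} shows that $\lambda_j'\log|\lambda_j'|$ is $\Cl$. Hence both classes of maps are closed under composition. A \textbf{$\Cl$ manifold} is a topological manifold with charts whose transition maps are simple. It is stratified by the number of vanishing $\lambda_i$, and the strata are smooth manifolds. A \textbf{$\Cl$ atlas} has such manifolds as domains, $\Cl$ sections, and simple group actions and coordinate changes. Its index condition says that the $E_{I'\setminus I}$-components of $s_{I'}$ can be taken among the coordinates $\tau$, and that they cut out $\widetilde U_{II'}$ locally.

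\begin{lemma}\label{ift}
Let $f$ be a $\Cl$ function with values in $\R^l$. Near a point where $\partial_\tau f$ is invertible, $(\lambda,f)$ is a $\Cl$ chart.
\end{lemma}
\begin{proof}
Write $f=F\circ\iota$ and apply the inverse function theorem to $(\lambda,\mu,\tau)\mapsto(\lambda,\mu,F)$.
\end{proof}

We call $\Cl$ equations \textbf{transverse} at a point if they define a submersion on the stratum through it. Nonzero $\lambda_i$ can be counted among the $\tau$. So by Lemma \ref{ift} transversality is an open condition, and transverse equations cut out a $\Cl$ submanifold.

\begin{lemma}\label{borel}
Suppose that for every point and every finite $r$, the function $f$ equals $F\circ\iota$ on some neighborhood of the point, with $F$ of class $C^r$. Then $f$ is $\Cl$.
\end{lemma}
\begin{proof}
Using a cutoff and partitions of unity, we may assume that $f=F_r\circ\iota$ on all of $\C^K\times\R^l$, with $F_r\in C^r$, for each $r$. Such functions form a Fr\'echet space $\mathcal G_K$, the projective limit of the quotient spaces $\mathcal G_K^r=\iota^*C^r$. We show by induction on $K$ that $\iota^*:C^\infty\to\mathcal G_K$ is onto. The case $K=0$ is trivial.

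View $f$ as a function of $\lambda_1$ with values in $\mathcal G_{K-1}$. The function $F_{2r}$ defines a $C^r$ map of $(\lambda_1,\mu_1)$ into $\mathcal G_{K-1}^r$. So $f$ is smooth for $\lambda_1\ne0$, and Taylor's formula gives a termwise differentiable asymptotic expansion at $0$ in the functions
\[\lambda_1^i\bar\lambda_1^j(\log|\lambda_1|)^N,\qquad N\le i+j.\]
The coefficients are unique, so they are independent of $r$ and lie in $\mathcal G_{K-1}$. Each displayed function is a monomial of degree $i+j$ in $\lambda_1,\mu_1$ and their conjugates. Borel's lemma, which holds in Fr\'echet spaces, gives $G\in C^\infty(\C^2,\mathcal G_{K-1})$ with the same expansion along $\mu_1=\lambda_1\log|\lambda_1|$. The difference is a smooth flat function of $\lambda_1$, and we add it to $G$. Finally, smooth maps lift along continuous linear surjections of Fr\'echet spaces \cite[Chapters 43--44]{treves}. By the inductive hypothesis $G$ lifts to a smooth function of all the variables.
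\end{proof}

\section{Reparametrizing the gluing parameters}\label{reparam}
For $p\ge1$ and $a>1$ define the \textbf{profiles}
\[\psi_p(z)=|z|^{p-1}z,\qquad \varphi_a(z)=\frac z{|z|}e^{-R_a(|z|)},\quad\text{where } R_a(t)=\exp(|\log t|^a).\]
We use the second formula near $0$, and extend $\varphi_a$ to a homeomorphism of $\C$ that is a diffeomorphism away from $0$. To use a profile in a chart is to substitute it for each $\lambda_i$.

\begin{proposition}\label{profiles}
\begin{enumerate}[(i)]
\item With the profile $\psi_p$ on source and target, every $\Cl$ function and map is $C^r$ for all $r<p$.
\item With $\varphi_a$ on source and target, every $\Cl$ function and every simple map is $C^\infty$.
\item With $\varphi_a$ on the source and $\varphi_{a'}$ on the target, where $a>a'>1$, every $\Cl$ map is $C^\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Near $0$ the derivatives of order $j$ of $\psi_p(z)$ and $\psi_p(z)\log|z|$ are $O(|z|^{p-j}|\log|z||)$. So $\Cl$ functions become $C^r$. As in \cite{cas}, we use that $\psi_p$ is multiplicative. It turns \eqref{monomial} into $z_j'=\psi_p^{-1}(G)\prod z_i^{n_i}$, which is $C^r$ since $G\ne0$.

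(ii) The inverse of $R_a$ is $f_a(R)=\exp(-(\log R)^{1/a})$. For small $t$ and large $R$,
\begin{equation}\label{profilebounds}
|R_a^{(j)}(t)|\le C_jt^{-2j}R_a(t),\qquad |f_a^{(j)}(R)|\le C_jR^{-j}f_a(R).
\end{equation}
Also $R_a(t)$ grows faster than any power of $1/t$. Hence $\lambda=\varphi_a(z)$ and $\mu=-R_a(|z|)\lambda$ are smooth and flat at $0$, so $\Cl$ functions become smooth. If $\lambda'=G\lambda$, then
\[z'=\frac{G}{|G|}\frac z{|z|}f_a\big(R_a(|z|)+c\big),\qquad c=-\log|G|.\]
By \eqref{profilebounds}, the derivatives of order $j$ in $(t,c)$ of
\[f_a(R_a(t)+c)-t=\int_0^cf_a'(R_a(t)+c')\,dc'\]
are $O(t^{-2j}/R_a(t))$. So $z'$ is $Gz/|G|$ plus a smooth function that is flat along $z=0$.

(iii) After absorbing factors into $G$, we work near a point where all $z_i$ with $n_i>0$ vanish. If there are none, there is nothing to prove. Otherwise let $t=\min\{|z_i|:n_i>0\}$. Then
\[z'=\frac G{|G|}\prod_i\Big(\frac{z_i}{|z_i|}\Big)^{n_i}f_{a'}(R),\qquad R=\sum_in_iR_a(|z_i|)-\log|G|\ge\tfrac12R_a(t).\]
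Derivatives of order $j$ of $R$ are $O(t^{-2j}R)$. By \eqref{profilebounds}, those of $z'$ are bounded by a constant times
\[t^{-2j}f_{a'}(R)\le Ct^{-2j}\exp\big(-|\log t|^{a/a'}\big).\]
This tends to zero faster than any power of $t$. So $z'$ extends smoothly by zero across $t=0$.
\end{proof}

\section{Gromov-Witten charts}\label{charts}
\subsection{Solution spaces}
Let $\cC\to B$ be a proper flat holomorphic family of nodal curves $C_b$, possibly disconnected, over a complex manifold. We assume that the nodes are smoothed independently. That is, near each $b_0$ there are coordinates $(\lambda_1,\dots,\lambda_K,b')$ on $B$ such that $\cC$ is $\{xy=\lambda_i\}\subset\C^2\times B$ near the $i$th node of $C_{b_0}$. Each $\lambda_i$ is determined up to a holomorphic unit.

An \textbf{inhomogeneous term} is a linear map $e\mapsto\nu_e$ from a finite dimensional real vector space $E$ to the smooth sections, over $\cC\times M$, of the bundle of antilinear maps $T\cC\to TM$. A \textbf{solution} is a triple $\bu=(b,e,u)$, where $u:C_b\to M$ is continuous, smooth on the normalization, and satisfies
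\begin{equation}\label{cr}
\bar\partial_Ju=\nu_e(\cdot,u)|_{TC_b}.
\end{equation}
Solutions converge if $b$ and $e$ converge and the graphs converge in the Hausdorff topology of $\cC\times M$. Linearizing in $(e,u)$ gives a Fredholm operator
\[D_\bu:E\oplus W^{1,4}(C_b,u^*TM)\to L^4(C_b,\Lambda^{0,1}\otimes u^*TM).\]
Its domain consists of sections on the normalization whose values agree at the nodes. We call $\bu$ \textbf{regular} if $D_\bu$ is onto, and write $\widehat U$ for the space of regular solutions.

An \textbf{observable} is a locally defined smooth function of $b$, $e$ and finitely many values $u(z_j(b))$, where the $z_j$ are smooth local sections of $\cC\to B$ avoiding the nodes. For a tuple $\tau$ of observables, $d\tau$ denotes the derivative in $(e,u)$. The following is proved in Section \ref{gluing}.

\begin{theorem}[$\Cl$ gluing]\label{gluethm}
Let $\bu_0$ be regular, and let $\tau$ be a tuple of observables such that $d\tau:\ker D_{\bu_0}\to\R^l$ is an isomorphism. Then all solutions near $\bu_0$ are regular, and $(b,\tau)$ maps a neighborhood of $\bu_0$ homeomorphically onto an open subset of $B\times\R^l$. In these coordinates every observable is $\Cl$.
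\end{theorem}

Since $\ker D_{\bu_0}$ is finite dimensional, such a $\tau$ exists, and its sections can be chosen to avoid any given finite subset of the curve. The coordinates are themselves observables. So these charts make $\widehat U$ a $\Cl$ manifold, independently of all choices.

\begin{lemma}\label{functorial}
Let $\Phi:\cC'\to\cC$ be a holomorphic map over $\phi:B'\to B$. Suppose that on each fibre it is an isomorphism over the complement of finitely many points, and that each $\phi^*\lambda_j$ is zero or a unit times a monomial in the gluing parameters of $B'$. Let $(b',e',u')\mapsto(\phi(b'),e,u)$ be a continuous map from a $\Cl$ submanifold of $\widehat U'$ to $\widehat U$, with $e$ linear in $e'$ and $u'=u\circ\Phi$. Then this map is $\Cl$. It is simple if the monomials have degree at most one.
\end{lemma}
\begin{proof}
Choose the sections defining $\tau$ to avoid the exceptional points. They lift to $\cC'$, so $\tau$ pulls back to a tuple of observables.
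\end{proof}

\subsection{Construction of the atlas}\label{atlas}
We begin with the least allowed $k$, and use the thickenings of \cite[Section 9]{pardon}. A \textbf{thickening datum} $i$ consists of:
\begin{itemize}
\item a compact codimension two submanifold with boundary $Q_i\subset M$;
\item an orbifold chart $B_i/\Gamma_i$ of $\Mb_{g,k+L_i}/S_{L_i}$, with its universal curve $\cC_i\to B_i$;
\item a representation $E_i$ of $\Gamma_i$ and an equivariant inhomogeneous term $\nu_i$ on $\cC_i$, supported away from the nodes and marked points.
\end{itemize}
For a finite set $I$ of data, let $\cT_I$ be the space of isomorphism classes of tuples $(\Sigma,\mathbf z,u,(\phi_i,e_i)_{i\in I})$ of the following kind. The curve $(\Sigma,\mathbf z)$ is nodal, of genus $g$, with $k$ marked points. The map $u:\Sigma\to M$ has class $A$ and misses $\partial Q_i$. It meets $Q_i$ transversally in exactly $L_i$ points, none of them nodal or marked. The map $\phi_i$ identifies $(\Sigma,\mathbf z,u^{-1}Q_i)$ with a fibre of $\cC_i$. Finally, $\bar\partial_Ju=\sum_i\phi_i^*\nu_{i,e_i}(\cdot,u)$. Put $\cT_\emptyset=X_k$. We quote three facts from \cite[Section 9 and Appendix B]{pardon}.
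\begin{enumerate}[(P1)]
\item Every point of $X_k$ lifts, for some datum $i$, to a point of $\cT_{\{i\}}$ with $e_i=0$ at which the linearization in $(e_i,u)$ is onto.
\item The group $\Gamma_I$ acts on $\cT_I$. For $I\subset I'$, forgetting the data in $I'\setminus I$ maps $\{e_{I'\setminus I}=0\}/\Gamma_{I'\setminus I}$ homeomorphically onto an open subset of $\cT_I$.
\item At points with $e=0$ where the linearization is onto, $\cT_I$ is a topological manifold with a canonical orientation relative to $E_I$. These orientations are compatible with (P2).
\end{enumerate}

\noindent\textbf{Domains}: Let $I\ne\emptyset$ and choose $i_0\in I$. Let $B$ parametrize fibres of $\cC_{i_0}$ together with $L_i$ further smooth points for each $i\ne i_0$. Points belonging to different $i$ may coincide. Near a given point of $\cT_I$, each $\phi_i$ extends uniquely to a holomorphic map from the family $\cC\to B$ to $\cC_i$, by universality. So $\cT_I$ is locally the space of solutions of \eqref{cr}, with $\nu=\sum\phi_i^*\nu_i$, that satisfy the slicing equations $u(w)\in Q_i$ at the points $w$ belonging to $i$. These are equations in observables.

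Let $U_I^0\subset\cT_I$ be the open set where the solution is regular and the slicing equations are transverse. By Theorem \ref{gluethm} and Lemma \ref{ift} it is a $\Cl$ manifold. By Riemann-Roch its dimension is $(2n-6)(1-g)+2c_1(A)+2k+\dim E_I$. Lemma \ref{functorial} shows that the structure is independent of $i_0$ and that $\Gamma_I$ acts by simple maps. The section is $s_I=e$.

At $e=0$ the slicing equations are automatically transverse, because the points $w$ can be moved along $\Sigma$ without changing $u$. So by (P1), (P2) and compactness, there are finitely many data such that the footprints $F_i$ of the $U^0_{\{i\}}$ form an open cover of $X_k$.

\medskip\noindent\textbf{Coordinate changes}: Let $I\subset I'$, and consider a point of $\cT_{I'}$ with $e_{I'\setminus I}=0$ lying over $U_I^0$. Take $i_0\in I$. The operator $D$ is onto even without $E_{I'\setminus I}$. So before slicing we may use as coordinates $b$, $e_{I'\setminus I}$, and a tuple $\tau$ chosen for $I$. The locus $e_{I'\setminus I}=0$ is locally the product of the solution space for $I$ with the positions of the new points. The new slicing equations have invertible derivative in these positions. By Lemma \ref{ift}, our point lies in $U^0_{I'}$, the components of $e_{I'\setminus I}$ are part of a chart there, and their zero set maps to $U_I^0$ by a local isomorphism.

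In particular the footprint of $U_I^0$ contains $F_I$. Define $U_I$ by deleting from $U_I^0$ the closed set of zeros of $s_I$ that do not lie over $F_I$. Let $\widetilde U_{II'}$ be the set of points of $U_{I'}$ with $e_{I'\setminus I}=0$ that lie over $U_I$, and let $\rho_{II'}$ forget the data in $I'\setminus I$. The group $\Gamma_{I'\setminus I}$ acts freely on $\widetilde U_{II'}$, because $\phi_{i_0}$ leaves $\Sigma$ no automorphisms. The previous paragraph and (P2) show that $\rho_{II'}$ is a coordinate change satisfying the index condition. The weak cocycle condition holds by definition.

The orientations in (P3) extend to neighborhoods of the zero sets. They are compatible after we shrink $U_I$ and $\widetilde U_{II'}$ to smaller invariant neighborhoods of these sets. This defines $\mathcal K_k$ for the least $k$.

\subsection{The structure maps}\label{structure}
\begin{proof}[Proof of Theorem \ref{main}]
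\textbf{Adding marked points}: Let $\cC\to B$ be a family as above, with its marked sections $\mathbf z$. Put $B^+=\cC$. Knudsen's stabilization \cite{knudsen} gives a family $\cC^+\to B^+$ with one more marked point, and a contraction $\Phi:\cC^+\to\cC$. A sphere is inserted when the new point meets a node or one of the points $\mathbf z$. In the first case the gluing parameter $\lambda=xy$ is replaced by the two parameters $x,y$. In the second case the fibre coordinate is a new gluing parameter. So the nodes are again smoothed independently.

Use the inhomogeneous term $\Phi^*\nu$. It vanishes on an inserted sphere. If $u$ is regular then so is $u\circ\Phi$, since on that sphere the operator is $\bar\partial$ on a trivial bundle. Nearby solutions are constant on contracted spheres, since there they are $J$-holomorphic and null-homologous. Thus $\widehat U\times_BB^+$ is an open set of regular solutions. Its strata submerse onto those of $\widehat U$, so transverse equations stay transverse when pulled back.

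It follows that the universal curve $U_I^+$ over $U_I$ is a $\Cl$ manifold. Pull back the sections, actions and coordinate changes, and use the complex orientation of the fibres. The footprint of $U_I^+$ is the preimage of $F_I$ in $X_{k+1}$, so we obtain an oriented atlas $\mathcal K_{k+1}$. Now iterate. The iterated construction is symmetric in the added points, and by Lemma \ref{functorial} forgetting any one of them is a $\Cl$ map.

\medskip\noindent\textbf{Evaluation and stabilization}: The components of $ev$ are observables. The map $st$ factors through a holomorphic map on $B$. This map pulls back the gluing parameter of a node to a unit times the product of the parameters of the nodes mapping to it. So $st$ is $\Cl$ in orbifold charts.

\medskip\noindent\textbf{Clutching}: Over $\{\lambda_i=0\}\subset B$, normalize the $i$th node and pull back $\nu$. We get a family with two new sections $w_\pm$. A solution with $\lambda_i=0$ is the same as a solution on this family with $u(w_+)=u(w_-)$. It is regular exactly when the latter is regular and the linearized matching equation is onto on $\ker D$. Imposing the matching and slicing equations therefore gives a $\Cl$ manifold. This is the chart that we use for the source of the clutching map. By Lemma \ref{functorial} the clutching map is simple.
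\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Apply Proposition \ref{profiles}. For (i) use $\psi_p$ everywhere. For (ii) use $\varphi_{k+2}$ on the domains of $\mathcal K_k$; a forgetful map then goes from the profile $\varphi_{k+3}$ to the profile $\varphi_{k+2}$. For (iii) use $\varphi_2$ everywhere. The index condition persists because it involves only the coordinates $\tau$. The orientations persist because the topology is unchanged.
\end{proof}

The same proofs apply to the spaces $X_k^*(A)$, which are solution spaces with $E=0$ and $B=\Mb_{0,k}$. In that case the source of a clutching map is an open subset of the usual fibre product.

\section{The obstruction to further smoothness}\label{obstruction}
\subsection{The first logarithmic term}
If $f=F\circ\iota$ and there is one gluing parameter, then
\begin{equation}\label{muder}
\partial_\mu F(0,0,\tau)\,e^{i\theta}=\lim_{\delta\to0^+}\frac{f(\delta e^{i\theta},\tau)-f(0,\tau)}{\delta\log\delta}.
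\end{equation}
So this real linear map depends only on $f$ and the chart. We denote it by $\partial_\mu f$. The next result is proved in Section \ref{leadingproof}.

\begin{proposition}\label{leading}
In Theorem \ref{gluethm} suppose that $E=0$ and that the domain of $\bu_0$ has one node, with branches $u_+(x)$ and $u_-(y)$. For $\dot\mu\in\C$, the vector field $\eta(z)=\partial_\mu\big(u(z)\big)\dot\mu$ along $u_0$ extends continuously to the normalization, and
\[\eta_-(0)-\eta_+(0)=\tfrac12\,\overline{\dot\mu}\,N_J\big(u_+'(0),u_-'(0)\big).\]
\end{proposition}

\begin{example}\label{example}
Let $M=S^2\times S^2\times T^2$ with coordinates $z_1,z_2,w$. Define $J$ by taking as $(1,0)$-forms
\[dz_1,\qquad dz_2,\qquad dw-\epsilon\chi(z_1,z_2)\,\bar z_2\,d\bar z_1,\]
where $\chi$ is a cutoff equal to $1$ near the origin. For small $\epsilon>0$ this $J$ is tamed by the product form. The nodal curve $\{z_1z_2=0,\ w=0\}$ is $J$-holomorphic. Its linearized operator is triangular, and the diagonal entries are Dolbeault operators of line bundles with nonnegative degree on both components. So the curve is regular. The differential of the third form has $(0,2)$-part $\epsilon\,d\bar z_1\wedge d\bar z_2$ at the node, so the hypothesis of Theorem \ref{sharp} holds. Here the logarithm can be seen directly: on $z_1z_2=\lambda$, where $\chi=1$, the equation for $w$ is solved by $2\epsilon\bar\lambda\log|z_1|$.
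\end{example}

\begin{lemma}\label{detect}
The curve in Theorem \ref{sharp} can be given marked points so that it defines $\bu_0\in X_k^*(A)$ and, near $\bu_0$, the function $\mu=\lambda\log|\lambda|$ is a smooth function of $(st,ev)$. Here $\lambda$ is a gluing parameter on $\Mb_{0,k}$.
\end{lemma}
\begin{proof}
Mark two points on each sphere, and take a chart $(\lambda,\tau)$ from Theorem \ref{gluethm}. The derivatives of $u$ in the $\tau$ directions are the elements of $\ker D$, which are continuous at the node. By Proposition \ref{leading}, the derivative in any nonzero $\mu$ direction jumps at the node. So the map from $(\dot\mu,\dot\tau)$ to vector fields along the curve is injective. It stays injective after evaluation at finitely many suitable further points. Mark these as well, and let $\zeta$ denote their positions. Then $(\lambda,\zeta)$ are coordinates on $\Mb_{0,k}$, and $(st,ev)=G(\lambda,\mu,\zeta,\tau)$ with $G$ smooth and $dG$ injective at the base point. Hence $G$ has a smooth local left inverse.
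\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
\textbf{Proof of (i)}: Use the chart $(\lambda,\zeta,\tau)$ above, and restrict to the ray $z=t\ge0$ with $\zeta,\tau$ fixed. There $\lambda=t^p$. If $ev$ had the stated regularity, then by Lemma \ref{detect} so would $\mu=pt^p\log t$. It does not.

\medskip\noindent\textbf{Proof of (ii)}: Suppose that such smooth structures exist. We show that they force $\lambda$ to vanish to finite order, which is incompatible with the smoothness of $\mu$.

\medskip\noindent\underline{Step 1}: Let $o$ be the curve $u_+$ with its marked points from Lemma \ref{detect} and with the nodal point $w$ also marked. Let $x$ be the local coordinate at $w$. Let $F$ be the space of curves obtained from $o$ by adding a point $z$, and $F_2$ the space obtained by adding two points $z,z'$. Let $\pi_1,\pi_2:F_2\to F$ forget $z'$ and $z$ respectively.

Placing a new point at $w$ is a section of the corresponding forgetful map. It is given by clutching with $ev_w\in M=X_3^*(0)$, so it is smooth. Hence the forgetful map is a submersion along this section. It follows that $F$ is a smooth surface near the point $z=w$. Choose a smooth coordinate $\tilde x\in\R^2$ on $F$ centered there. Apply the same argument to $z'$. It shows that $F_2$ is a smooth manifold near the point obtained by placing first $z$ and then $z'$ at $w$. It has a smooth chart $(\tilde x,v)\in\R^2\times\R^2$ there in which $\pi_1=\tilde x$ and the section $z'=w$ is $\{v=0\}$.

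Near this point $F_2$ also has the usual continuous coordinates $(x,\vartheta)$, in which $z$ has position $x$ and $z'$ has position $x\vartheta$. We have $\{x=0\}=\{\tilde x=0\}$ and $\{\vartheta=0\}=\{v=0\}$. So the smooth map $\pi_2$ vanishes on both coordinate planes, and
\[|\pi_2(\tilde x,v)|\le C|\tilde x|\,|v|.\]
Fix a small $v_0\ne0$ with $C|v_0|\le\frac12$, and put $f=\pi_2(\cdot,v_0)$. By continuity $|\vartheta(\tilde x,v_0)|\ge c>0$ for small $\tilde x$. The iterates of $f$ therefore satisfy
\[|f^j(\tilde x)|\le2^{-j}|\tilde x|,\qquad |x(f^j(\tilde x))|\ge c^j|x(\tilde x)|.\]
Hence $x$ does not vanish to infinite order at $\tilde x=0$.

\medskip\noindent\underline{Step 2}: Let $\bu^+\in X_{k+1}^*(A)$ be obtained from $\bu_0$ by placing a new point at the node. Its two gluing parameters $x,y$ are components of $st$, so they are smooth near $\bu^+$, and $\lambda=xy$. Clutching with the fixed curve $u_-$ maps a neighborhood of $\tilde x=0$ in $F$ smoothly to $X_{k+1}^*(A)$. It sends $0$ to $\bu^+$ and pulls $x$ back to $x$. By Step 1, the Taylor series of $x$ at $\bu^+$ is nonzero. By symmetry so is that of $y$, and hence that of $\lambda$.

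So there is a smooth path through $\bu^+$ along which $\lambda=ct^N+O(t^{N+1})$, with $c\neq0$ and $N\ge1$. Along it $\mu\sim cNt^N\log|t|$, which is impossible for a smooth function of $t$. This contradicts Lemma \ref{detect}.\qed

\section{$\Cl$ gluing}\label{gluing}
\subsection{Overview}
We prove Theorem \ref{gluethm} by solving the equation on each neck and then matching boundary values with a solution on the rest of the curve. On a neck, a formal solution at the node produces all the logarithms. A finite Taylor expansion on each branch makes the error a high power of $|\lambda|$. The remaining correction is then small enough to be $C^r$ in $\lambda$.

We use interior elliptic regularity \cite[Appendix B]{ms} in two standard forms. Uniformly convergent sequences of solutions converge in $C^\infty$ in the interior. A $C^r$ family of $W^{1,4}$ solutions on a fixed surface is a $C^r$ family in $C^j$ on interior compact sets, for every $j$.

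Fix a node. Let $t$ denote the coordinates of $(b,e)$ other than its gluing parameter $\lambda$. Put
\[Z_\lambda=\{xy=\lambda,\ |x|,|y|\le1\},\qquad \rho=\max(|x|,|y|),\qquad V=\bar x\partial_{\bar x}-\bar y\partial_{\bar y}.\]
In the cylindrical coordinate $\zeta=\log x$ on $Z_\lambda$ we have $V=\partial_{\bar\zeta}$. Take a chart of $M$ with values in $\C^n$ and $J(0)=i$. The $(1,0)$-forms are spanned by the components of $du-q(u)d\bar u$, where $q$ is a matrix function with $q(0)=0$. Equation \eqref{cr} becomes
\begin{equation}\label{neckeq}
\cF(u):=Vu-q(u)V\bar u-\bar x\,\nu_1(x,y,u)-\bar y\,\nu_2(x,y,u)=0.
\end{equation}
The coefficients depend smoothly on $t$. We cut them off so that they are defined everywhere.

We may replace $(x,y)$ by $(x/\varepsilon,y/\varepsilon)$, which changes $(\lambda,\mu)$ linearly. Then $\nu_1,\nu_2$, and the two branches of $u_0$ in a chart centered at the image of the node, have $C^1$ norm $O(\varepsilon)$. We fix $r\ge1$, and then choose $\varepsilon$ small depending on $r$.

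Let $\cH$ be the space of triples $h=(t,u_+,u_-)$ near the triple $h_0$ given by $\bu_0$, where $u_\pm$ are $W^{1,4}$ solutions with parameter $t$ on the two discs of $Z_0$, and $u_+(0)=u_-(0)$. The linearized equation is a small perturbation of $\bar\partial$ on two discs, so it has a right inverse. Hence $\cH$ is a smooth Banach manifold on which $t$ is a submersion.

\begin{proposition}\label{neck}
For $(\lambda,h)$ near $(0,h_0)$ there are $W^{1,4}$ solutions $u_{\lambda,h}$ on $Z_\lambda$, with parameter $t$, such that:
\begin{enumerate}[(i)]
\item $u_{0,h}=(u_+,u_-)$, and the graph of $u_{\lambda,h}$ converges to that of $u_{0,h_0}$ as $(\lambda,h)\to(0,h_0)$;
\item the boundary values of $u_{\lambda,h}$, parametrized by $|x|=1$ and $|y|=1$, equal $\mathcal B(\lambda,\lambda\log|\lambda|,h)$, where $\mathcal B$ is a $C^r$ map from an open subset of $\C^2\times\cH$ to the trace space $W^{3/4,4}(S^1\sqcup S^1)$.
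\end{enumerate}
\end{proposition}

\subsection{Norms and the Cauchy operator}
From now on norms on necks and punctured discs refer to the cylindrical metric. On $Z_\lambda$ put
\[\|f\|_\cY=\|\rho^{-1/2}f\|_{L^4},\qquad \|w\|_\cX=\|w\|_{L^\infty}+\|\nabla w\|_\cY.\]
On the punctured disc put $L^4_\sigma=|x|^\sigma L^4$ and $W^{1,4}_\sigma=|x|^\sigma W^{1,4}$. Extending $f$ by zero to the infinite cylinder, define
\[Tf(\zeta)=\frac1\pi\int\frac{f(\zeta')}{e^{\zeta-\zeta'}-1}\,dA(\zeta').\]
This is the usual Cauchy transform of $f/\bar x$ in the coordinate $x$, so $VTf=f$.

\begin{lemma}\label{cauchy}
The following hold, with constants independent of small $\lambda$.
\begin{enumerate}[(i)]
\item For $\lambda\ne0$ we have $\|Tf\|_\cX\le C\|f\|_\cY$. The image $\cX_0=T\cY$ consists of those $w\in\cX$ whose boundary values contain only the Fourier modes $x^j$, $j<0$, on $|x|=1$, and $y^j$, $j\le0$, on $|y|=1$.
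\item For smooth $w$ on $Z_\lambda$, including $\lambda=0$, we have $\|\nabla w\|_\cY\le C\big(\|Vw\|_\cY+\|w\|_{W^{1,4}(\rho\ge1/2)}\big)$.
\item For $\sigma\notin\mathbb Z$, the operator $V:W^{1,4}_\sigma\to L^4_\sigma$ has a bounded right inverse.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of $T$ is bounded away from its pole, and $\|f\|_{L^1}+\|f\|_{L^4}\le C\|f\|_\cY$. This bounds $\|Tf\|_{L^\infty}$. The kernel of $\nabla T$ is of Calder\'on-Zygmund type near the pole, and is $O(e^{-|\operatorname{Re}(\zeta-\zeta')|})$ away from it. The weight $\rho^{-1/2}$ changes by a factor of at most $e^{|\operatorname{Re}(\zeta-\zeta')|/2}$ between $\zeta$ and $\zeta'$. So $\nabla T$ is bounded on $\cY$.

The function $Tf$ is holomorphic on $|x|<|\lambda|$ and on $|x|>1$, and vanishes at infinity. This gives the boundary conditions. Conversely, if $w$ satisfies them, then $w-TVw$ is holomorphic and all its Laurent coefficients vanish. This proves (i).

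For (ii), cut off $w$ near the boundary and use Cauchy's formula $\chi w=TV(\chi w)$, on each disc separately if $\lambda=0$. For (iii) use $x^jTx^{-j}$ with $j=\lceil\sigma\rceil$. After conjugation by $|x|^\sigma$, its kernel decays exponentially in both directions.
\end{proof}

\subsection{Solutions on the neck}\label{neckproof}
\begin{proof}[Proof of Proposition \ref{neck}]
Put $m=r+1$ and $\sigma=4m+\frac12$. We use charts of $M$ that are centered at $u_\pm(0)$, have $J(0)=i$, and depend smoothly on the center. The coefficients of \eqref{neckeq} then depend smoothly on $h$.

\medskip\noindent\underline{Step 1: The formal solution.} Put $\ell=\log|x|$, $\xi=xy\ell$ and $\bx=(x,y,\xi)$. Let $\mathcal R\subset\C[x,y,\bar x,\bar y,\ell]$ be the algebra generated by $x,y,\xi$ and their conjugates. It is spanned by the monomials
\[x^iy^j\bar x^{i'}\bar y^{j'}\ell^N,\qquad N\le\min(i,j)+\min(i',j'),\]
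and we grade it by $i+j+i'+j'$. Since $V\ell=\frac12$, the derivation $V$ preserves degree and maps $\mathcal R$ into the ideal $\mathcal I=(\bar x,\bar y,xy)$.

We claim that $V\mathcal R=\mathcal I$. For $\mathfrak m=x^iy^j\bar x^{i'}\bar y^{j'}$,
\[V(\mathfrak m\ell^N)=(i'-j')\,\mathfrak m\ell^N+\tfrac N2\,\mathfrak m\ell^{N-1}.\]
If $i'\ne j'$, then $V$ is invertible on the span of $\mathfrak m,\dots,\mathfrak m\ell^N$. Suppose that $i'=j'$, and that $\mathfrak m\ell^N$ is $\bar x$, $\bar y$ or $xy$ times a monomial of $\mathcal R$. In each case $N\le\min(i,j)+i'-1$. So the primitive $\frac2{N+1}\mathfrak m\ell^{N+1}$ lies in $\mathcal R$. This defines a linear right inverse $V^{-1}:\mathcal I\to\mathcal R$ that preserves degree. Its image has no terms $x^i$ or $y^j$.

Let $a_j^+$ and $a_j^-$ be the coefficients of $x^j$ and $y^j$ in the Taylor series of $u_+$ and $u_-$. They depend smoothly on $h$. Define $P=P_1+\dots+P_{8m}\in\mathcal R$ by
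\[P_j=a_j^+x^j+a_j^-y^j+V^{-1}\big[q(P)V\bar P+\bar x\nu_1(x,y,P)+\bar y\nu_2(x,y,P)\big]_j,\]
where $[\,\cdot\,]_j$ is the part of degree $j$ of the formal expansion. That part lies in $\mathcal I$. It involves only $P_1,\dots,P_{j-1}$, because $q(0)=0$. So $P$ is well defined, and $\cF(P)$ vanishes formally through degree $8m$.

On $y=0$ this is the recursion satisfied by the Taylor series of $u_+$, and similarly on $x=0$. Hence
\[v_0^+=u_+-P|_{y=0},\qquad v_0^-=u_--P|_{x=0}\]
vanish to order $8m+1$. By interior regularity they depend smoothly on $h$ as elements of $W^{1,4}_\sigma$.

Write $P$, $VP$ and $V\bar P$ as polynomials in $\bx,\bar\bx$, respecting the grading, in which $\xi$ has degree two. Then
\begin{equation}\label{reduced}
\cF(P+v)=Vv-A_1(\bx,v)V\bar v-A_0(\bx,v)v+\Theta(\bx).
\end{equation}
Here $A_0,A_1$ are smooth functions on $\C^3\times\C^n$ with values in real linear maps, $\Theta$ is smooth on $\C^3$, and all three depend smoothly on $h$. The Taylor terms of $\Theta$ of graded degree at most $8m$ sum to zero when $\xi=xy\ell$, so we delete them. Then $\Theta$ vanishes to order $4m+1$ at $0\in\C^3$ in the ordinary sense.

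\medskip\noindent\underline{Step 2: Expansion on each branch.} Let $\Lambda=(\lambda,\mu)\in\C^2=\R^4$, where $\mu$ is for now independent of $\lambda$. Put
\[\bx_+=(x,\ \lambda/x,\ \lambda\log|x|),\qquad \bx_-=(\lambda/y,\ y,\ \mu-\lambda\log|y|).\]
Both equal $\bx$ on $Z_\lambda$ when $\mu=\lambda\log|\lambda|$. We treat the $x$-disc. We use only that $\bx_+$ is affine in $\Lambda$ and that
\begin{equation}\label{xbounds}
|\partial_\Lambda\bx_+|\le C|x|^{-1},\qquad|\bx_+|\le C|x|\qquad\text{on }\Omega=\{|\lambda|\le|x|^2,\ |\mu|\le|x|\}.
\end{equation}
The same statements hold for $\bx_-$ with $y$ in place of $x$.

Put $v^+_\Lambda=\sum_{|\alpha|\le m}\Lambda^\alpha v^+_\alpha$, with $v_0^+$ as above and the other $v^+_\alpha$ to be chosen. Let $\cE(x,\Lambda)$ be the right side of \eqref{reduced} with $\bx=\bx_+$, $v=v_\Lambda^+$ and $V=\bar x\partial_{\bar x}$. Then $\cE(x,0)=0$. We choose $v^+_\alpha\in W^{1,4}_{\sigma-2|\alpha|}$ inductively, depending smoothly on $h$, so that
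\begin{equation}\label{jet}
\partial_\Lambda^\alpha\cE(x,0)=0\qquad\text{for }|\alpha|\le m.
\end{equation}

For $\alpha\neq0$ we have $\partial^\alpha_\Lambda\cE(x,0)=\alpha!\,Lv^+_\alpha+f_\alpha$, where $L$ is the linearization of $\cF$ at $u_+$, and $f_\alpha$ involves only earlier coefficients. We claim that $f_\alpha\in L^4_{\sigma-2|\alpha|}$. By \eqref{xbounds}, the contribution of $\Theta$ is $O(|x|^{4m+1-2|\alpha|})$. Every other term is a product of a bounded function, factors $\partial_\Lambda\bx_+$, and at least one factor $v^+_\beta$ or $V\bar v^+_\beta$, with at most one of the latter kind. Each derivative in $\Lambda$ thus costs at most two powers of $|x|$, which proves the claim.

On each weighted space, $L-V$ has norm $O(\varepsilon)$. Only finitely many weights occur, and none is an integer. So for small $\varepsilon$, Lemma \ref{cauchy}(iii) and a Neumann series give right inverses of $L$ that are smooth in $h$. We use them to define $v^+_\alpha$.

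The same description of the terms shows that on $\Omega$
\[|\partial_\Lambda^{m+1}\cE(x,\Lambda)|\le C\gamma(x),\qquad \gamma=|x|^{2m-1}+|x|^{-m-1}\sum_\alpha\big(|v^+_\alpha|+|\nabla v^+_\alpha|\big).\]
Every $v^+_\alpha$ lies in $W^{1,4}_{2m+1/2}$, so $\gamma\in L^4_{1/2}$. For fixed $x$ the set $\Omega$ is convex in $\Lambda$. So \eqref{jet} and Taylor's formula give
\begin{equation}\label{remainder}
|\partial_\Lambda^j\cE(x,\Lambda)|\le C|\Lambda|^{m+1-j}\gamma(x)\qquad\text{on }\Omega,\quad0\le j\le m+1.
\end{equation}
Derivatives in $h$ satisfy the same bounds, once the corresponding derivatives of the $v_\alpha^+$ are included in $\gamma$.

\medskip\noindent\underline{Step 3: The approximate solution.} From now on $\lambda\ne0$ is small and $\mu=\lambda\log|\lambda|$. Then $|\mu|\le|\lambda|^{1/2}$, so the half $|x|\ge|y|$ of $Z_\lambda$ lies in $\Omega$. Take a cutoff $\chi$ equal to $0$ on $[0,2]$ and to $1$ on $[4,\infty)$. Put
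\[\hat u=P+\hat v,\qquad \hat v=\chi(|x/y|)\,v_\Lambda^+(x)+\chi(|y/x|)\,v_\Lambda^-(y).\]

To differentiate in $\lambda$, we identify $Z_\lambda$ with $Z_{e^\kappa\lambda}$, for small $\kappa\in\C$, by
\[(x,y)\mapsto\big(e^{\kappa\theta}x,\ e^{\kappa(1-\theta)}y\big).\]
Here $\theta$ is a smooth function of $|x/y|$ equal to $0$ on $[\frac32,\infty)$ and to $1$ on $[0,\frac23]$. This map preserves $x$ near the support of the first cutoff, and $y$ near the support of the second. So a derivative in $\kappa$ never falls on a coefficient $v_\alpha^\pm$, and no regularity is lost. The map also preserves the boundary parametrizations, and hence the space $\cX_0$.

Under this identification, $\cF$ is a smooth map of $(\kappa,h,u)$ to $\cY$, with $u\in\cX$, and $\hat u$ is a smooth map of $(\kappa,h)$ to $\cX$. For bounded $u$, their derivatives up to any fixed order are bounded independently of $\lambda$. This follows from $\|\rho\|_\cY\le C$ and $|\nabla P|\le C\rho$, and the same bound for the derivatives of $P$ in $(\kappa,h)$. We claim that at $\kappa=0$
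\begin{equation}\label{error}
\|\partial^j_{\kappa,h}\,\cF(\hat u)\|_\cY\le C|\lambda|^m,\qquad 0\le j\le r.
\end{equation}

On $|x|\ge5|y|$ we have $\cF(\hat u)=\cE(x,\Lambda)$. There \eqref{error} follows from \eqref{remainder}, because the $\kappa$-derivatives of $\Lambda$ are $O(|\Lambda|)$ and $|\Lambda|^{m+1}\le C|\lambda|^m$. The region $|y|\ge5|x|$ is the same. The remaining region has bounded length, and on it $\rho$ is comparable to $|\lambda|^{1/2}$. There $\hat v$ has $W^{1,4}$ norm $O(\rho^{2m+1/2})$ and $\Theta(\bx)=O(\rho^{4m+1})$, and the same holds for their derivatives in $(\kappa,h)$. So \eqref{reduced} gives a $\cY$ norm $O(\rho^{2m})=O(|\lambda|^m)$. This proves \eqref{error}.

\medskip\noindent\underline{Step 4: The correction.} On $|x|\ge|y|$, the function $P-P|_{y=0}$ and its gradient are $O(|y|)$. It follows that $\hat u-u_+\to0$ in the $\cX$ norm of this half as $\lambda\to0$, uniformly in $h$. The other half is similar. Hence $\|\hat u\|_\cX=O(\varepsilon)$ for $(\lambda,h)$ close to $(0,h_0)$.

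By \eqref{neckeq}, the operator $d\cF(\hat u)-V:\cX\to\cY$ then has norm $O(\varepsilon)$. By Lemma \ref{cauchy}(i), $d\cF(\hat u):\cX_0\to\cY$ is invertible, with inverse bounded independently of $\lambda$. The implicit function theorem gives a unique small $w\in\cX_0$ with $\cF(\hat u+w)=0$. It is smooth in $(\kappa,h)$ and satisfies $\|w\|_\cX\le C|\lambda|^m$.

Now differentiate the equation $j$ times in $(\kappa,h)$. This expresses $d\cF(\hat u+w)\,\partial^jw$ as $-\partial^j\cF(\hat u)$ plus terms bounded by $C\sum_{i<j}\|\partial^iw\|_\cX$. By \eqref{error} and induction,
\begin{equation}\label{wbound}
\|\partial^j_{\kappa,h}w\|_\cX\le C|\lambda|^m,\qquad0\le j\le r.
\end{equation}

Put $u_{\lambda,h}=\hat u+w$. Property (i) is then clear. The boundary values of $\hat u$ are $P(x,\lambda/x,0)+v_\Lambda^+(x)$ and $P(\lambda/y,y,\mu)+v^-_\Lambda(y)$. They are polynomial in $\Lambda$ and smooth in $h$. By \eqref{wbound}, the derivatives of order $j\le r$ in $(\lambda,h)$ of the boundary values of $w$ are $O(|\lambda|^{m-j})$. So these boundary values extend by zero to a $C^r$ function of $(\lambda,h)$. Passing back to a fixed chart of $M$ proves (ii).
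\end{proof}

\subsection{Proof of Theorem \ref{gluethm}}\label{glueproof}
\begin{lemma}\label{unique}
On some neighborhood of $\bu_0$ in the space of solutions, $(b,\tau)$ is injective and $(D_\bu,d\tau)$ is bijective.
\end{lemma}
\begin{proof}
Suppose that $(b_j,e_j,u_j)\ne(b_j,e_j',u_j')$ both converge to $\bu_0$ and have the same value of $\tau$. Embed $M$ in a Euclidean space, and put
\[\delta_j=|e_j'-e_j|+\|u_j'-u_j\|_{L^\infty},\qquad\eta_j=(u_j'-u_j)/\delta_j.\]
Away from the nodes, $\eta_j$ is bounded in $C^\infty$ by interior estimates. On a neck we take the difference in a fixed chart, where $q(u_j)$ and $q(u_j')$ are $O(\varepsilon)$. Apply Lemma \ref{cauchy}(ii) to \eqref{neckeq} and absorb the term containing $q$. This gives $\|\nabla u_j'\|_\cY\le C$. Subtracting the two equations gives
\[|V\eta_j|\le C\varepsilon|\nabla\eta_j|+C\big(|\nabla u_j'|+\rho\big).\]
So in the same way $\|\nabla\eta_j\|_\cY\le C$. By the Sobolev inequality on subcylinders of unit length, the oscillation of $\eta_j$ on $\{\rho\le\delta\}$ is $O(\delta^{1/2})$.

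Hence a subsequence of $((e_j'-e_j)/\delta_j,\eta_j)$ converges uniformly to a nonzero limit that is continuous at the nodes. The limit solves the linearized equation away from the nodes. Being bounded, it does so on the whole normalization. It is also annihilated by $d\tau$, which contradicts the hypothesis of Theorem \ref{gluethm}.

The same argument, applied to normalized elements of $\ker(D_{\bu_j},d\tau)$, shows that $(D_\bu,d\tau)$ is injective near $\bu_0$. Its index is constant by Riemann-Roch, so it is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gluethm}]
Fix $r$ and an observable defined near $\bu_0$. Choose necks as in Proposition \ref{neck}, small enough to miss the sections used by $\tau$ and by this observable. Their complements form a smooth family of compact surfaces with boundary. Identify these with a fixed surface $S$, respecting the boundary coordinates $x$ and $y$. For the $i$th node, write $\cH_i$ locally as the product of the space of parameters $t_i$ with a fibre $H_i$.

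For $f\in W^{1,4}(S,M)$, $h_i\in H_i$, and an independent parameter $\mu\in\C^K$, consider the equations
\begin{equation}\label{matching}
\bar\partial_{J,b}f=\nu_e(\cdot,f),\qquad f|_{\partial S}=\big(\mathcal B_i(\lambda_i,\mu_i,t_i,h_i)\big)_{i=1}^K.
\end{equation}
These are $C^r$ equations on fixed Banach manifolds. We linearize them in $(e,f,h_i)$ at the point given by $\bu_0$ and $\mu=0$.

An element of the kernel consists of solutions of the linearized equation on $S$ and on the discs, with equal boundary values. So the kernel is $\ker D_{\bu_0}$. To prove surjectivity, first remove the boundary component of a given right hand side by extending it over $S$. Then extend the remaining $L^4$ form by zero to the discs, and use the surjectivity of $D_{\bu_0}$. On the discs the resulting solution satisfies the homogeneous equation, so it is tangent to the $\cH_i$.

The solutions of \eqref{matching} therefore form a finite dimensional $C^r$ manifold that submerses onto the parameters $(b,\mu)$. By interior regularity, $\tau$ and the given observable are $C^r$ functions on it. By hypothesis $(b,\mu,\tau)$ are local coordinates on it.

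Now set $\mu_i=\lambda_i\log|\lambda_i|$. Then $f$ and the neck solutions join to a $W^{1,4}$ solution of \eqref{cr}, which is smooth by elliptic regularity. We obtain a solution for each $(b,\tau)$ near its value at $\bu_0$, and this solution tends to $\bu_0$ as $(b,\tau)$ tends to that value. By Lemma \ref{unique}, these are all the solutions near $\bu_0$. Thus $(b,\tau)$ maps neighborhoods of $\bu_0$ to neighborhoods, and near $\bu_0$ the observable is a $C^r$ function of $(b,\mu,\tau)$.

By Lemma \ref{unique}, the argument applies with the same $\tau$ at every nearby solution, and for every $r$. So $(b,\tau)$ is a continuous open injection near $\bu_0$. Lemma \ref{borel} shows that all observables are $\Cl$.
\end{proof}

\subsection{Proof of Proposition \ref{leading}}\label{leadingproof}
Use the construction above with $r=1$, and keep all coordinates other than $\lambda$ fixed. Then $f$ and $h$ are $C^1$ functions of $(\lambda,\mu)$. On compact subsets of the punctured discs, the solution is $P(\bx_\pm)+v^\pm_\Lambda+w$, with $w=O(|\lambda|^2)$. By \eqref{muder},
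\[\eta_\pm=\dot u_\pm+\partial_\mu\big(P(\bx_\pm)+v_\Lambda^\pm\big)\big|_{\Lambda=0}\,\dot\mu,\]
where $(\dot u_+,\dot u_-)$ is tangent to $\cH$. We have $\dot u_+(0)=\dot u_-(0)$. The $v^\pm_\alpha$ tend to zero at the puncture, and $\bx_+$ does not involve $\mu$. So $\eta_\pm$ extend continuously, and $\eta_-(0)-\eta_+(0)$ is the part of $P_2$ linear in $\xi,\bar\xi$, evaluated at $\xi=\dot\mu$.

Write $a_\pm=u_\pm'(0)$, so that $P_1=a_+x+a_-y$. Let $q'$ be the derivative of $q$ at $0$ in the variables $\bar u$. The expression $[q(P)V\bar P]_2$ has no term $xy$, and its coefficient of $\bar x\bar y$ is
\[q'(\bar a_-)\bar a_+-q'(\bar a_+)\bar a_-.\]
This is the value of $d(du-q\,d\bar u)$ on the $(0,1)$-parts of $a_+$ and $a_-$, which equals $\frac14N_J(a_+,a_-)$. Since $V^{-1}(\bar x\bar y)=2\bar\xi$, the required part of $P_2$ is $\frac12\bar\xi\,N_J(a_+,a_-)$.\qed

\begin{thebibliography}{FOOO}

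\bibitem[AMS]{ams}
M. Abouzaid, M. McLean and I. Smith, \emph{Complex cobordism, Hamiltonian loops and global Kuranishi charts}, arXiv:2110.14320.

\bibitem[Cas]{cas}
R. Castellano, \emph{Smoothness of Kuranishi atlases on Gromov-Witten moduli spaces}, arXiv:1511.04350.

\bibitem[FOOO]{fooo}
K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Exponential decay estimates and smoothness of the moduli space of pseudoholomorphic curves}, arXiv:1603.07026.

\bibitem[GW]{gw}
E. Gonzalez and C. Woodward, \emph{Deformations of symplectic vortices}, Ann. Global Anal. Geom. \textbf{39} (2011), 45--82.

\bibitem[HH]{hh}
A. Hirschi and K. Hugtenburg, \emph{Open-closed Deligne-Mumford field theories: geometric foundations}, arXiv:2501.04687.

\bibitem[HS]{hs}
A. Hirschi and M. Swaminathan, \emph{Global Kuranishi charts and a product formula in symplectic Gromov-Witten theory}, Selecta Math. \textbf{30} (2024).

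\bibitem[HWZ]{hwz}
H. Hofer, K. Wysocki and E. Zehnder, \emph{Applications of polyfold theory I: The polyfolds of Gromov-Witten theory}, Mem. Amer. Math. Soc. \textbf{248} (2017).

\bibitem[Knu]{knudsen}
F. Knudsen, \emph{The projectivity of the moduli space of stable curves II}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem[McD]{notes}
D. McDuff, \emph{Notes on Kuranishi atlases}, arXiv:1411.4306.

\bibitem[MS]{ms}
D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, American Mathematical Society, 2012.

\bibitem[MW]{mw}
D. McDuff and K. Wehrheim, \emph{Smooth Kuranishi atlases with isotropy}, Geom. Topol. \textbf{21} (2017), 2725--2809.

\bibitem[MZ]{mz}
R. Melrose and X. Zhu, \emph{Resolution of the canonical fiber metrics for a Lefschetz fibration}, J. Differential Geom. \textbf{108} (2018), 295--317.

\bibitem[Pa1]{pardon}
J. Pardon, \emph{An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves}, Geom. Topol. \textbf{20} (2016), 779--1034.

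\bibitem[Pa2]{pardonlog}
J. Pardon, \emph{Representability in non-linear elliptic Fredholm analysis}, arXiv:2401.00184.

\bibitem[Pk]{parker}
B. Parker, \emph{Holomorphic curves in exploded manifolds: regularity}, arXiv:0902.0087.

\bibitem[RRS]{rrs}
J. Robbin, Y. Ruan and D. Salamon, \emph{The moduli space of regular stable maps}, arXiv:1205.1662.

\bibitem[Rou]{rou}
R. Roussarie, \emph{Bifurcations of planar vector fields and Hilbert's sixteenth problem}, Birkh\"auser, 1998.

\bibitem[Sch]{schmaltz}
W. Schmaltz, \emph{The Gromov-Witten axioms for symplectic manifolds via polyfold theory}, arXiv:1912.13374.

\bibitem[Sw]{swam}
M. Swaminathan, \emph{Rel-$C^\infty$ structures on Gromov-Witten moduli spaces}, J. Symplectic Geom. \textbf{19} (2021), 413--473.

\bibitem[Tr]{treves}
F. Tr\`eves, \emph{Topological vector spaces, distributions and kernels}, Academic Press, 1967.

\end{thebibliography}
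\end{document}
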